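\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{\bf\Large Classification, removability and asymptotics of isolated singularities for a critical fractional Laplacian system}
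\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We study positive solutions with an isolated singularity of a two-coupled critical system for $(-\Delta)^\sigma$, $0<\sigma\le1$. We find an explicit threshold $\beta_*$ such that all singular solutions in $\R^n\setminus\{0\}$ are constant vectors times Fowler solutions if and only if the coupling constant satisfies $\beta\ge\beta_*$. For $n>4\sigma$ and $\beta>\beta_*$, every singular solution in a punctured ball converges to one of these at a power rate. For all coefficients, a singularity is removable unless the sum of the components blows up at the critical rate. The results sharpen those of Li and Bao \cite{LB}. For $\sigma=1$ they settle questions of Chen--Lin \cite{CL} and Chen--Yang--Yu \cite{CYY}.

\section{Introduction}
Let $n\ge3$ and $0<\sigma\le1$. Throughout the paper,
\[
a=\frac{n-2\sigma}2,\qquad b=\frac{n+2\sigma}2,\qquad q=\frac n{n-2\sigma},\qquad p=\frac ba=2q-1 .
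\]
The model for our problem is the conformally invariant equation
\be\label{sc}
(-\Delta)^\sigma U=U^p\quad\mbox{in }\R^n\setminus\{0\}.
\ee
We call $U$ a \emph{Fowler solution} if it solves \eqref{sc} and $U=|x|^{-a}\psi(-\log|x|)$ with $\psi$ positive and periodic, possibly constant. For $\sigma=1$, Caffarelli--Gidas--Spruck \cite{CGS} showed that these are the only singular solutions, and that they describe every non-removable singularity in a punctured ball. Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS} refined the asymptotics.

We ask how much of this remains true for the system
\be\label{sys}
\begin{cases}
(-\Delta)^\sigma u=\alpha_1u^{2q-1}+\beta u^{q-1}v^q\\
(-\Delta)^\sigma v=\alpha_2v^{2q-1}+\beta v^{q-1}u^q
\end{cases}
\quad\mbox{in }\Omega\setminus\{0\},
\ee
where $\Omega$ is $\R^n$ or $B_1$, $\beta>0$, and without loss of generality $\alpha_1\ge\alpha_2>0$. Solutions are always positive and $C^2$ in $\Omega\setminus\{0\}$. When $\sigma<1$ they are also nonnegative in $\R^n$ and integrable against $(1+|x|)^{-n-2\sigma}$. A solution is \emph{singular} if it has no continuous extension to $0$. If $U$ solves \eqref{sc} and $k,l>0$ satisfy
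\be\label{kl}
\alpha_1k^{2q-2}+\beta k^{q-2}l^q=1,\qquad \alpha_2l^{2q-2}+\beta l^{q-2}k^q=1,
\ee
then $(kU,lU)$ solves \eqref{sys}. Such solutions are called \emph{synchronized}.

For $\sigma=1$, Chen--Lin \cite{CL} proved that singular solutions in $\R^n\setminus\{0\}$ are radial, and asked whether they are synchronized. Chen--Wei--Yang \cite{CWY} recently treated $n=4$. There the answer is yes for $\beta\ge\alpha_2$, and it is no for $\beta<\alpha_2$ under a non-resonance condition. They also found quasiperiodic and other new solutions. In the punctured ball, Chen--Yang--Yu \cite{CYY} obtained asymptotic symmetry and sharp bounds. They proved that a singularity with zero Pohozaev invariant is removable if $n\ge5$, or if $n=4$ and either $\beta>\alpha_2$ or $\beta=\alpha_1=\alpha_2$. The other cases, including all of $n=3$, were left open.

For $\sigma<1$, radial solutions no longer satisfy an ODE. Caffarelli--Jin--Sire--Xiong \cite{CJSX} proved radial symmetry and two-sided bounds for \eqref{sc}, and DelaTorre--del Pino--Gonz\'alez--Wei \cite{DDGW} constructed Fowler solutions. The singular solutions of \eqref{sc} were classified for $\sigma$ near $1$ in \cite{ADORW}. For $\sigma=1/2$, the classification and the local asymptotics are due to Jin--Liao--Xiong \cite{JLiaoX}; see also Bogo \cite{Bogo}. An extension to general $\sigma$ is announced in \cite{JLiaoX}. For the system, Li--Bao \cite{LB} classified the entire solutions and showed that singular solutions in $\R^n\setminus\{0\}$ are radial and decreasing. Their local theorem states that $u+v$ is comparable to $|x|^{-a}$ near a non-removable singularity.

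Our first result determines exactly when the global singular solutions reduce to the scalar ones. Define
\be\label{bstar}
\beta_*:=\sup_{s>1}\frac{\alpha_2s^{2q-2}-\alpha_1}{s^q-s^{q-2}} .
\ee
If $n>4\sigma$, then $0<\beta_*\le(q-1)\alpha_2$, with equality when $\alpha_1=\alpha_2$. If $n=4\sigma$, then $\beta_*=\alpha_2$. If $n<4\sigma$, then $\beta_*=\infty$.

\begin{thm}\label{T1}
Let $\Omega=\R^n$.

{\rm(i)} If $\beta\ge\beta_*$, the singular solutions of \eqref{sys} are exactly the pairs $(kU,lU)$, where $k,l>0$ satisfy \eqref{kl} and $U$ is a Fowler solution.

{\rm(ii)} If $\beta<\beta_*$, there are radial solutions such that $u$ and $v$ are comparable to $|x|^{-a}$ and $v/u$ is not constant. One can take $|x|^a(u,v)$ periodic in $\log|x|$, except possibly when $n<4\sigma$ and $\beta=(q-1)\alpha_1=(q-1)\alpha_2$.
\end{thm}

For $\sigma=1$ this answers the question of Chen--Lin for all dimensions and coefficients. In particular it removes the non-resonance condition from \cite[Theorem 1.1]{CWY}. We turn next to the punctured ball.

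\begin{thm}\label{T2}
Let $(u,v)$ be a singular solution of \eqref{sys} with $\Omega=B_1$. Then there are $c_1,c_2>0$ such that
\be\label{two}
c_1|x|^{-a}\le u(x)+v(x)\le c_2|x|^{-a}\quad\mbox{near }x=0 .
\ee
If $n>4\sigma$, or if $n=4\sigma$ and $\beta>\alpha_1$, then $u$ and $v$ satisfy such bounds separately.
\end{thm}

For $\sigma=1$, the lower bound in \eqref{two} is equivalent to a negative Pohozaev invariant \cite[Theorem 1.1]{CYY}. So Theorem \ref{T2} settles all the cases of removability left open there. The separate bounds are known for $\sigma=1$ \cite[Theorem 1.4]{CYY} and are new for $\sigma<1$.

For $\sigma<1$, \eqref{two} is stated in \cite{LB}. We use the upper bound from that paper, but not the lower bound. Its proof in the arXiv version leads to limits $a_i|X|^{2\sigma-n}+b_i$ and needs $a_1b_1+a_2b_2\ne0$, while only $a_1+a_2=b_1+b_2=1/2$ is shown. The remaining case corresponds to a bubble of $u$ followed by a bubble of $v$. We exclude it by a Pohozaev identity with a positive kernel, in which the coupling term produces a divergent integral.

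Above the threshold, the bounds can be replaced by the exact behavior.

\begin{thm}\label{T3}
Assume $n>4\sigma$ and $\beta>\beta_*$, or $n=4\sigma$ and $\beta>\alpha_1$. Then \eqref{kl} has a unique solution $(k,l)$. For every singular solution of \eqref{sys} with $\Omega=B_1$, there are a Fowler solution $U$ and $\delta>0$ such that
\[
u(x)=kU(x)\big(1+O(|x|^\delta)\big),\qquad v(x)=lU(x)\big(1+O(|x|^\delta)\big)\qquad\mbox{as }x\to0 .
\]
\end{thm}

The periodic solutions of Theorem \ref{T1}(ii) violate this conclusion. Thus for $n>4\sigma$ the only value that Theorem \ref{T3} leaves undecided is $\beta=\beta_*$.

Theorems \ref{T1} and \ref{T3} require the scalar classification for every $\sigma$, together with a stability estimate. The extension announced in \cite{JLiaoX} was not available to us, so we prove both, and we claim no priority for the scalar statement. We follow the scheme of \cite{JLiaoX}: a two-dimensional linear theory, local rigidity of energy levels, and continuation in the energy. In place of their spectral analysis of the extension, we use one inequality for the Gamma function. It is a Fourier counterpart of the monotonicity formula of Frank--Lenzmann--Silvestre \cite{FLS}.

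Section \ref{S2} contains notation and preliminary lemmas, and Section \ref{S3} treats the scalar equation. We prove Theorem \ref{T1} in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Three technical propositions are placed in Section \ref{S6}.

\section{Preliminaries}\label{S2}
\subsection{Cylindrical Variables}
Write $x=e^{-t}\theta$ with $X=(t,\theta)\in\cC:=\R\times\Sn$, and put $\cP w:=|x|^b(-\Delta)^\sigma(|x|^{-a}w)$. For $w=(w_1,w_2)=|x|^a(u,v)$, the system becomes
\[
\cP w=\nabla F(w),\qquad F(w):=\frac1{2q}\big(\alpha_1w_1^{2q}+\alpha_2w_2^{2q}+2\beta w_1^qw_2^q\big).
\]
The operator $\cP$ commutes with $O(n)$, with translations in $t$, and with $t\mapsto-t$, which is the Kelvin transform. Let $P$ be its restriction to functions of $t$. The formula for $(-\Delta)^\sigma$ of a power of $|x|$ reads (see \cite{DG})
\[
Pe^{zt}=\Theta(z)e^{zt},\qquad \Theta(z)=2^{2\sigma}\frac{\Gamma(\frac{b+z}2)\Gamma(\frac{b-z}2)}{\Gamma(\frac{a+z}2)\Gamma(\frac{a-z}2)},\qquad|\mathrm{Re}\,z|<b .
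\]
Put $c_*:=\Theta(0)>0$. By the product formula for $\Gamma$,
\[
\Lambda(\xi):=\Theta(i\xi)=c_*\prod_{j\ge0}\frac{1+\xi^2/(a+2j)^2}{1+\xi^2/(b+2j)^2},
\]
so $\Lambda'>0$ on $(0,\infty)$. By Stirling's formula, $\Lambda$ is an elliptic symbol of order $2\sigma$. Let $P_\lda$ be the Fourier multiplier $\Lambda(\lda\xi)$. Then $P[\phi(\lda\,\cdot)]=(P_\lda\phi)(\lda\,\cdot)$, and $P_\lda:H^{r+2\sigma}\to H^r$ depends smoothly on $\lda>0$.

If $\sigma=1$, then $\cP=-\Delta_\cC+c_*$. If $\sigma<1$ and $Y=(s,\theta')$, then
\[
\cP w(X)=c_*w(X)+\mathrm{P.V.}\!\int_\cC\cJ(X,Y)\big(w(X)-w(Y)\big)dY,\qquad \cJ=\frac{C_{n,\sigma}}{(2\cosh(t-s)-2\theta\cdot\theta')^{b}} .
\]
The kernel $J(t-s):=\int\cJ\,d\theta'$ of $P$ is even and positive. It is $O(|\tau|^{-1-2\sigma})$ as $\tau=t-s\to0$, and $O(e^{-b|\tau|})$ at infinity. We fix
\[
\gamma:=n/2\in(a,b),\qquad\gamma'\in(\gamma,b),
\]
and a smooth function $\chi:\R\to[0,1]$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$.

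\subsection{Known Results}
\begin{prop}[{\cite[Theorem 5.1]{LB}; \cite[Theorem 1.1]{CYY} for $\sigma=1$}]\label{upper}
Every solution of \eqref{sys} satisfies $u+v\le C|x|^{-a}$ near $0$.
\end{prop}

\begin{prop}[\cite{CJSX,JLX}; \cite{CGS} for $\sigma=1$]\label{scalar}
A non-singular solution of \eqref{sc} is a bubble $C(\lda^2+|x-x_0|^2)^{-a}$. A singular solution is radial, decreasing, and comparable to $|x|^{-a}$ near $0$.
\end{prop}

We also use the Harnack inequality for solutions of $(-\Delta)^\sigma u=c(x)u$ with $c$ bounded and $u\ge0$ in $\R^n$, and the interior estimates \cite{JLX,Sil}. On $\cC$ the latter give, for $r\ge0$ and $0\le\kappa<b$,
\be\label{reg}
\|w\|_{C^{r+\sigma}(|t|\le1)}\le C\Big(\sup_\cC e^{-\kappa|t|}|w|+\|\cP w\|_{C^r(|t|\le2)}\Big).
\ee

\subsection{The Ratio of the Components}
We have
\be\label{g}
w_1\pa_2F-w_2\pa_1F=w_1^pw_2\,g(w_2/w_1),\qquad g(s):=\alpha_2s^{2q-2}+\beta s^{q-2}-\alpha_1-\beta s^q .
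\ee
The map $(k,l)\mapsto l/k$ is a bijection from the solutions of \eqref{kl} to the positive zeros of $g$. Note that $q<2$ if and only if $n>4\sigma$, and $q=2$ if and only if $n=4\sigma$.

\begin{lem}\label{alg}
{\rm(i)} If $\beta\ge\beta_*$, there is $s_0\in[0,1]$ with $(s-s_0)g(s)\le0$ for all $s>0$.

{\rm(ii)} Under the hypothesis of Theorem \ref{T3}, $g$ has exactly one positive zero $s_0$, and $g'(s_0)<0$.

{\rm(iii)} If $\beta<\beta_*$, then either $g$ has a positive zero $s_*$ with $g'(s_*)>0$, or
\be\label{exc}
q>2,\quad\beta=(q-1)\alpha_1=(q-1)\alpha_2,\quad g(1)=g'(1)=g''(1)=0<g'''(1).
\ee
\end{lem}
\begin{proof}
If $q=2$, then $g=\beta-\alpha_1+(\alpha_2-\beta)s^2$ and all claims are clear. Let $q\ne2$. We have $g(1)=\alpha_2-\alpha_1\le0$, and
\be\label{gp}
g'(1)=2\big((q-1)\alpha_2-\beta\big),\qquad\big(s^{3-2q}g'(s)\big)'=\beta q(2-q)s^{-q-1}(1-s^2).
\ee
The inequality $\beta\ge\beta_*$ means that $g\le0$ on $(1,\infty)$. It forces $q<2$, so $g(0+)=+\infty$. At a zero $s\in(0,1)$ we have $g'(s)<0$, since otherwise \eqref{gp} gives $g'>0$ on $(s,1)$ and $g(1)>0$. Hence there is at most one such zero, and (i) follows.

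If $\beta>\beta_*$, then $g<0$ on $(1,\infty)$, and (ii) follows when $\alpha_1>\alpha_2$. When $\alpha_1=\alpha_2$, letting $s\to1$ in \eqref{bstar} gives $\beta>(q-1)\alpha_2$. Then $g'<0$ everywhere by \eqref{gp}.

If $\beta<\beta_*$, then $g(s)>0$ for some $s>1$. Moreover $g(1)<0$ if $\alpha_1>\alpha_2$, and $g(1/s)=-s^{2-2q}g(s)<0$ if $\alpha_1=\alpha_2$. So $g$ passes from negative to positive values at some $s_*$. If $g'(s_*)=0$, then $g''(s_*)=0$ too. By \eqref{gp}, $s_*=1$ and $g'''(1)=2\beta q(q-2)$, which gives \eqref{exc}.
\end{proof}

The next lemma adapts the Liouville argument of Berestycki--Caffarelli--Nirenberg \cite{BCN} to the angle between the components. It needs no positive lower bound.

\begin{lem}\label{angle}
Let $w_1,w_2\in C^2(\cC)$ be positive and bounded, and let $S\in[0,\infty)$. If $w_1\cP w_2-w_2\cP w_1\le0$ on $\{w_2>Sw_1\}$, then either $w_2\le Sw_1$ on $\cC$, or $w_2/w_1$ is constant.
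\end{lem}
\begin{proof}
Write $w=\rho(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi/2$, and put $y=(\vartheta-\arctan S)^+$. It suffices to show that $y$ is constant. Let $\eta=\eta_0(t/R)$, where $0\le\eta_0\in C_c^\infty(\R)$ equals $1$ near $0$.

Let $\sigma<1$, and denote values at $Y$ by a tilde. Then
\[
w_1\cP w_2-w_2\cP w_1=\mathrm{P.V.}\int\cJ\rho\tilde\rho\,\sin(\vartheta-\tilde\vartheta)\,dY .
\]
Multiplying by $\eta^2y$, integrating and symmetrizing, we get
\[
\iint\cJ\rho\tilde\rho\,\sin(\vartheta-\tilde\vartheta)\Big[(\eta^2+\tilde\eta^2)(y-\tilde y)+(y+\tilde y)(\eta^2-\tilde\eta^2)\Big]\le0 .
\]
We have $\sin(\vartheta-\tilde\vartheta)(y-\tilde y)\ge\frac2\pi(y-\tilde y)^2$. Considering separately the cases $y\tilde y>0$ and $y\tilde y=0$, we also have $|\sin(\vartheta-\tilde\vartheta)|(y+\tilde y)\le\pi|y-\tilde y|$. Since $\rho$ is bounded, the Cauchy--Schwarz inequality gives
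\[
\iint\cJ\rho\tilde\rho\,(\eta^2+\tilde\eta^2)(y-\tilde y)^2\le C\iint\cJ(\eta-\tilde\eta)^2\le C\|\eta'\|_{L^2}^2\int\tau^2J(\tau)\,d\tau\le\frac CR .
\]
If $\sigma=1$, then $w_1\cP w_2-w_2\cP w_1=-\mathrm{div}(\rho^2\nabla\vartheta)$, and the same test function gives $\int\rho^2\eta^2|\nabla y|^2\le C/R$. In both cases we let $R\to\infty$.
\end{proof}

\section{Fowler Solutions}\label{S3}
\subsection{The Energy and the Classification}
Let $\cS$ be the set of bounded positive $C^2$ solutions of $P\psi=\psi^p$ on $\R$. By Proposition \ref{scalar} and the Kelvin transform, every singular solution of \eqref{sc} equals $|x|^{-a}\psi(-\log|x|)$ for some $\psi\in\cS$.

For $\psi\in\cS$, the monotonicity in Proposition \ref{scalar}, applied to $\psi(\pm t)$, gives $|\psi'|\le a\psi$. Testing the equation with a fixed bump function $\eta$, we find $c\psi(0)^p\le\int\psi P\eta\le C\psi(0)$, because $|P\eta|\le Ce^{-b|t|}$. So $\cS$ is uniformly bounded. Applying \eqref{reg} repeatedly to $\psi(t+\cdot)/\psi(t)$, we get $|\psi^{(j)}|\le C_j\psi$. Hence, for large $M$,
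\[
\cS\subset\cA_M:=\big\{\phi\in C^\infty(\R):\ 0<\phi\le M,\ |\phi'|\le a\phi,\ |\phi^{(j)}|\le M\phi\ \mbox{ for }j\le6\big\}.
\]
In particular $\cS\cup\{0\}$ is compact for locally uniform convergence.

For $\sigma<1$, put $J_1(\tau)=\int_\tau^\infty J$ and define a symmetric bilinear form by
\[
\cB_t(\phi,\phi):=\iint_{s<t<s'}J_1(s'-s)\phi'(s)\phi'(s')\,ds\,ds'-\frac{c_*}2\phi(t)^2 .
\]
For $\sigma=1$, replace the double integral by $\frac12\phi'(t)^2$. Since $\int_0^\infty\tau J_1e^{\gamma'\tau}d\tau<\infty$, the form $\cB_t$ is bounded for the norm $\sup_s e^{-\gamma'|s|}(|\phi|+|\phi'|)$. If $\phi''$ has the same growth, the $t$-derivative of the double integral is
\[
\phi'(t)\int_0^\infty J_1(\tau)\big(\phi'(t+\tau)-\phi'(t-\tau)\big)d\tau=-\phi'(t)\,(P-c_*)\phi(t),
\]
as one sees by truncating $J$ near $0$ and integrating by parts. Therefore
\be\label{dB}
\frac d{dt}\cB_t(\phi,\zeta)=-\frac12\big(\phi'P\zeta+\zeta'P\phi\big).
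\ee
Define the energy $E_t(\phi):=\cB_t(\phi,\phi)+\phi(t)^{p+1}/(p+1)$. Then
\be\label{dE}
\frac d{dt}E_t(\phi)=-\phi'\,(P\phi-\phi^p).
\ee
For $\psi\in\cS$ it is a constant $E(\psi)$. Bubbles have energy $0$. The constant solution $\psi_c=c_*^{1/(p-1)}$ has energy $E_c<0$.

\begin{thm}\label{TF}
For each $h\in[E_c,0)$ there is $\psi_h\in\cS$ with energy $h$, unique up to translation. It is periodic, and $\psi_{E_c}=\psi_c$. Every element of $\cS$ is a bubble or a translate of some $\psi_h$.
\end{thm}

The difference of $\phi,\psi\in\cA_M$ is governed by the potential $V=p\int_0^1(s\phi+(1-s)\psi)^{p-1}ds$, for which $\phi^p-\psi^p=V(\phi-\psi)$. Since $(p-1)a=2\sigma$, it belongs, for some $M'=M'(M)$, to
\[
\cV_{M'}:=\big\{V\ge0:\ |V'|\le2\sigma V,\ \|V\|_{C^3(\R)}\le M'\big\}.
\]
We study $L_V:=P-V$ in the Hilbert spaces
\[
\X_\pm=e^{\pm\gamma t}H^{3+2\sigma},\quad\Y_\pm=e^{\pm\gamma t}H^3,\quad\X=\cosh(\gamma t)H^{3+2\sigma},\quad\Y=\cosh(\gamma t)H^3
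\]
of functions on $\R$. Note that $\X=\X_++\X_-$ and $\Y=\Y_++\Y_-$. On $\cA_M$, locally uniform convergence is the same as convergence in $\X$. By compact embedding, $\cB_0$ is sequentially weakly continuous on $\X\times\X$. Let $N_V$ be the kernel of $L_V$ in $\X$.

Theorem \ref{TF} rests on three lemmas.

\begin{lem}\label{lin}
Let $V\in\cV_M$.

{\rm(i)} $L_V:\X_\pm\to\Y_\pm$ is invertible, and its inverse has norm at most $C(M)$.

{\rm(ii)} $L_V:\X\to\Y$ is onto, and $\dim N_V=2$.

{\rm(iii)} Suppose $V_j\in\cV_M$, $V_j\to V$ locally uniformly, $\|w_j\|_\X=1$ and $\|L_{V_j}w_j\|_\Y\to0$. Then a subsequence of $w_j$ converges weakly to a nonzero element of $N_V$.
\end{lem}

\begin{lem}\label{nondeg}
{\rm(i)} Let $\psi\in\cS$ be nonconstant, $V=p\psi^{p-1}$, and $\ell_t(w):=2\cB_t(\psi,w)+\psi(t)^pw(t)$, the differential of $E_t$ at $\psi$. Then $N_V\cap\ker\ell_0=\R\psi'$.

{\rm(ii)} Let $\omega>0$ solve $\Lambda(\omega)=pc_*$. Then $N_{pc_*}$ is spanned by $\cos\omega t$ and $\sin\omega t$. The form $Q(w,z):=\cB_0(w,z)+\frac12pc_*w(0)z(0)$ is positive definite on it.
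\end{lem}

Taylor's formula gives
\be\label{taylor}
E_0(\psi_c+w)=E_c+Q(w,w)+R(w(0)),\qquad R(0)=0,\quad R'(s)=O(s^2).
\ee

\begin{lem}\label{stab}
Let $\phi_j\in\cA_M$ and $\psi_j\in\cS$ both converge locally uniformly to $\psi\in\cS$. Put
\[
\va_j=\|P\phi_j-\phi_j^p\|_\Y+|E_0(\phi_j)-E(\psi_j)| .
\]

{\rm(i)} If $\psi$ is nonconstant, there are $\tau_j\to0$ with $\|\phi_j-\psi_j(\cdot+\tau_j)\|_\X\le C\va_j$ for large $j$.

{\rm(ii)} If $\psi_j=\psi=\psi_c$, then $\|\phi_j-\psi_c\|_\X^2\le C\va_j$ for large $j$.
\end{lem}

\subsection{Proofs of the Lemmas}
\begin{proof}[Proof of Lemma \ref{lin}]
(i) By reflection it suffices to treat $\X_+$. Put $w=e^{\gamma t}y$ and $L_Vw=e^{\gamma t}f$. Then $f+Vy$ is obtained from $y$ by the Fourier multiplier $\Theta(\gamma+i\xi)$. By Proposition \ref{symbol} and $V'\le2\sigma V$,
\[
-\int f\,(y'+\sigma y)=-\int\mathrm{Re}\big[(\sigma-i\xi)\Theta(\gamma+i\xi)\big]|\hat y|^2d\xi+\int\Big(\sigma V-\frac{V'}2\Big)y^2\ge c\|y\|_{L^2}^2 .
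\]
Integrating by parts on the left gives $\|y\|_{L^2}\le C\|f\|_{H^1}$. Ellipticity gives $\|y\|_{H^{3+2\sigma}}\le C(\|f\|_{H^3}+\|y\|_{H^3})$. By interpolation, $\|y\|_{H^{3+2\sigma}}\le C\|f\|_{H^3}$. This estimate is uniform for the potentials $sV$, $0\le s\le1$, and $L_0=P$ is invertible. The method of continuity proves (i).

(ii) By (i), each $L_{sV}:\X\to\Y$ is onto. The index of semi-Fredholm operators is constant along continuous paths \cite[Chapter IV, \S5]{Kato}, so $\dim N_V=\dim N_0$. Clearly $e^{\pm at}\in N_0$.

Conversely, let $w=w_+-w_-\in N_0$ with $w_\pm\in\X_\pm$. Then $f:=Pw_+=Pw_-\in\Y_+\cap\Y_-$, and $w=(P_+^{-1}-P_-^{-1})f$, where $P_\pm^{-1}$ are the inverses from (i). They are inverse Laplace integrals along $\mathrm{Re}\,z=\pm\gamma$. Between these lines, $1/\Theta$ has only the simple poles $\pm a$. By the residue theorem, $P_+^{-1}-P_-^{-1}$ maps $C_c^\infty$ into the span of $e^{\pm at}$. By density the same holds on $\Y_+\cap\Y_-$.

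(iii) Apply (i) to $\chi w_j\in\X_+$ and $(1-\chi)w_j\in\X_-$, and use Proposition \ref{comm}. This gives
\[
1=\|w_j\|_\X\le C\|L_{V_j}w_j\|_\Y+C\|w_j/\cosh(\gamma't)\|_{H^{3+\sigma}} .
\]
The last norm is compact with respect to that of $\X$. So a weak limit of $w_j$ is nonzero, and it solves $L_Vw=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
(i) Translation invariance gives $\psi'\in N_V$ and $\ell_0(\psi')=0$. As $\dim N_V=2$, it remains to show that $\ell_0\ne0$ on $N_V$. By \eqref{dB}, $\frac d{dt}\ell_t(w)=-\psi'L_Vw$. Choose $f\in C_c^\infty$ with $\int\psi'f\ne0$, and let $w_\pm\in\X_\pm$ solve $L_Vw_\pm=f$. Since $|\ell_t(w_\pm)|\le Ce^{\pm\gamma t}$, we have
\[
\ell_0(w_+)=-\int_{-\infty}^0\psi'f,\qquad\ell_0(w_-)=\int_0^\infty\psi'f .
\]
Thus $w_+-w_-\in N_V$ and $\ell_0(w_+-w_-)\ne0$.

(ii) The first claim follows from Lemma \ref{lin}(ii). Let $w=\cos(\omega t+t_0)$. By \eqref{dB}, $\cB_t(w,w)+\frac12pc_*w(t)^2$ does not depend on $t$. For $\sigma<1$, averaging over a period gives
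\[
Q(w,w)=\frac{\omega^2}2\int_0^\infty\tau J_1(\tau)\cos\omega\tau\,d\tau+\frac{(p-1)c_*}4=\frac14\,\omega\Lambda'(\omega)>0 .
\]
Here we used $\Lambda(\xi)=c_*+2\xi\int_0^\infty J_1(\tau)\sin\xi\tau\,d\tau$. For $\sigma=1$, $Q(w,w)=\omega^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
(i) The continuous functions $\tau\mapsto\langle\phi_j-\psi_j(\cdot+\tau),\psi'\rangle_\X$ converge to a function with a simple zero at $0$. So they have zeros $\tau_j\to0$. Let $d_j=\|\phi_j-\psi_j(\cdot+\tau_j)\|_\X$. If the claim fails, then $d_j>0$ and $\va_j/d_j\to0$ along a subsequence. By Lemma \ref{lin}(iii), we may assume that $(\phi_j-\psi_j(\cdot+\tau_j))/d_j$ converges weakly to some $w\in N_{p\psi^{p-1}}$ with $w\ne0$ and $w\perp\psi'$. Also $\ell_0(w)=\lim(E_0(\phi_j)-E(\psi_j))/d_j=0$. This contradicts Lemma \ref{nondeg}(i).

(ii) Let $d_j=\|\phi_j-\psi_c\|_\X$, and suppose $\va_j/d_j^2\to0$ along a subsequence. Then $(\phi_j-\psi_c)/d_j$ has a nonzero weak limit $w\in N_{pc_*}$. By \eqref{taylor}, $Q(w,w)=0$, which contradicts Lemma \ref{nondeg}(ii).
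\end{proof}

\subsection{Proof of Theorem \ref{TF}}
\emph{Step 1: periodicity.} Let $\psi\in\cS$ not be a bubble. By Proposition \ref{scalar}, $\liminf_{t\to\infty}\psi>0$. So $\psi(\cdot+t_j)\to\tilde\psi\in\cS$ for some $t_j\to\infty$, and $E(\tilde\psi)=E(\psi)$. Lemma \ref{stab} with $\va_j=0$ gives $\psi(\cdot+t_j)=\tilde\psi(\cdot+\tau_j)$ for all large $j$, with $\tau_j\to0$. Hence $\psi$ is periodic.

\emph{Step 2: continuation.} Let $\psi\in\cS$ be nonconstant with period $T$, and let $V=p\psi^{p-1}$. Near $(\psi,1,0)$ consider the $C^1$ map
\[
\mathcal F(\phi,\lda,\kappa)=\Big(P_\lda\phi-\phi^p+\kappa\psi',\ \int_0^T\phi\psi',\ E_0\big(\phi(\lda\,\cdot)\big)\Big)
\]
from $H^{3+2\sigma}(\R/T\mathbb Z)\times\R^2$ to $H^3(\R/T\mathbb Z)\times\R^2$. Its differential at this point is Fredholm of index $0$. Let $(w,\dot\lda,\dot\kappa)$ be in the kernel, and put $\dot P=\pa_\lda P_\lda|_{\lda=1}$. Then
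\[
L_Vw+\dot\lda\dot P\psi+\dot\kappa\psi'=0 .
\]
Pairing with $\psi'$ over a period gives $\dot\kappa=0$, since $\dot P$ has a real even symbol. Differentiating $P[\psi(\lda\,\cdot)]=(P_\lda\psi)(\lda\,\cdot)$ gives $L_V(t\psi')=\dot P\psi$. Hence $w+\dot\lda t\psi'\in N_V\cap\ker\ell_0=\R\psi'$. Boundedness forces $\dot\lda=0$, and then $\int_0^Tw\psi'=0$ forces $w=0$.

So $\mathcal F=(0,0,h)$ has a solution near $(\psi,1,0)$, continuous in $h$, for $h$ near $E(\psi)$. Pairing its first equation with $\phi'$ gives $\kappa=0$. Thus $\phi(\lda\,\cdot)\in\cS$ is periodic and has energy $h$.

\emph{Step 3: counting.} For $h\notin\{E_c,0\}$, let $\nu(h)$ be the number of translation classes in $\cS$ with energy $h$. Any sequence in $\cS$ with energies tending to $h$ has a subsequence converging to a nonconstant periodic solution of energy $h$. By Lemma \ref{stab}(i), two sequences in $\cS$ with the same such limit and with equal energies are eventually translates of each other. Hence $\nu(h)<\infty$, and $\nu(h')\le\nu(h)$ for $h'$ near $h$. Step 2 gives the opposite inequality, because disjoint compact orbits stay disjoint under continuation.

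So $\nu$ is locally constant. As $E$ is bounded on $\cS$, we get $\nu=0$ outside $[E_c,0]$. By Step 2, every nonconstant periodic solution then has energy in $(E_c,0)$. Such solutions exist: the Crandall--Rabinowitz theorem \cite{CR} applies to $P_\lda\phi=\phi^p$ on even $2\pi$-periodic functions at $(\lda,\phi)=(\omega,\psi_c)$, since the kernel is $\R\cos t$ and $\Lambda'(\omega)>0$. Thus $\nu$ is a positive constant on $(E_c,0)$.

\emph{Step 4: uniqueness.} Suppose $\nu\ge2$. Take $\psi_j\ne\tilde\psi_j$ in $\cS$, both of energy $E_c+r_j^2$ with $r_j\downarrow0$, and both maximal at $t=0$. By Step 3, both converge to $\psi_c$. By Lemma \ref{stab}(ii), $(\psi_j-\psi_c)/r_j$ is bounded in $\X$. Any weak limit $w$ lies in $N_{pc_*}$, is maximal at $0$, and has $Q(w,w)=1$. So $w=A\cos\omega t$ with a fixed $A>0$. The same holds for $\tilde\psi_j$.

Let $d_j=\|\psi_j-\tilde\psi_j\|_\X$. By Lemma \ref{lin}(iii) and $\psi_j'(0)=\tilde\psi_j'(0)=0$, a subsequence of $(\psi_j-\tilde\psi_j)/d_j$ converges weakly to $A'\cos\omega t$ with $A'\ne0$. By \eqref{taylor},
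\[
0=Q(\psi_j-\tilde\psi_j,\ \psi_j+\tilde\psi_j-2\psi_c)+O(d_jr_j^2).
\]
Dividing by $d_jr_j$ gives $2AA'Q(\cos\omega t,\cos\omega t)=0$, a contradiction. \qed

\section{Global Singular Solutions}\label{S4}
\subsection{Proof of Theorem \ref{T1}(i)}
By Proposition \ref{upper} and the Kelvin transform, $w=|x|^a(u,v)$ is bounded on $\cC$. Suppose $w_2/w_1$ is not constant, and let $s_0$ be as in Lemma \ref{alg}(i). By \eqref{g} and Lemma \ref{angle}, $w_2\le s_0w_1$. In particular $s_0>0$. Exchanging the components gives $w_1\le w_2/s_0$, a contradiction.

So $w_2/w_1$ is a constant, and by \eqref{g} it is a zero of $g$. Hence $(u,v)=(kU,lU)$, where \eqref{kl} holds and $U$ is a singular solution of \eqref{sc}. By Theorem \ref{TF}, $U$ is a Fowler solution. The converse is clear. \qed

\subsection{Proof of Theorem \ref{T1}(ii)}
Let $s_*$ be the zero from Lemma \ref{alg}(iii), with $s_*=1$ in the case \eqref{exc}. Let $(k,l)$ be the corresponding solution of \eqref{kl}, and put $\bc=(c_1,c_2)=\psi_c\,(k,l)$. Then $\nabla F(\bc)=c_*\bc$.

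Let $e_1=\bc/|\bc|$ and $e_2=(-c_2,c_1)/|\bc|$. By homogeneity, $D^2F(\bc)e_1=pc_*e_1$. So $D^2F(\bc)e_2=\mu e_2$ for some $\mu$, and differentiating \eqref{g} in the direction $e_2$ gives
\[
\mu=c_*+c_1^{p-2}c_2\,g'(s_*).
\]
It suffices to find solutions of $Pw=\nabla F(w)$ on $\R$ that are uniformly as close to $\bc$ as we wish and satisfy $w\cdot e_2\not\equiv0$. Indeed, a constant ratio $w_2/w_1$ would be a zero of $g$ near $s_*$, hence equal to $s_*$.

\medskip
\emph{Case 1: $g'(s_*)>0$.} Choose $\lda_0>0$ with $\Lambda(\lda_0)=\mu$. The frequencies $\lda_0$ and $\omega$ may be resonant, so we use the variational idea of Weinstein \cite{We} and Moser \cite{Mo}. We seek $2\pi$-periodic solutions of $P_\lda w=\nabla F(w)$. They are the critical points of $\int_0^{2\pi}\big(\frac12w\cdot P_\lda w-F(w)\big)$, and each gives the solution $w(\lda t)$ on $\R$.

The kernel of $P_{\lda_0}-D^2F(\bc)$ is $K=K_1\oplus K_2$. Here $K_2$ is spanned by $e_2\cos t$ and $e_2\sin t$. The space $K_1$ is spanned by $e_1\cos jt$ and $e_1\sin jt$ if $j=\omega/\lda_0$ is an integer, and is $\{0\}$ otherwise. Since $K$ is invariant under every $P_\lda-D^2F(\bc)$, the Lyapunov--Schmidt reduction in $H^{3+2\sigma}$ gives $w=\bc+z+\phi(\lda,z)$ with $z\in K$, $\phi\perp K$ and $\phi=O(|z|^2)$. The reduced functional is smooth and translation invariant. Up to a constant it is
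\[
I(\lda,z)=\frac12\int_0^{2\pi}z\cdot(P_\lda-P_{\lda_0})z+O(|z|^3),
\]
and $w$ is a solution whenever $\nabla_zI=0$.

For $\zeta$ in the $L^2$ unit sphere of $K$, write $I(\lda,r\zeta)=r^2G(\lda,r,\zeta)$. Then $G$ is smooth, $G(\lda_0,0,\zeta)=0$, and $G_\lda(\lda_0,0,\zeta)>0$ because $\Lambda'>0$. The system
\[
2G+rG_r=0,\qquad r\sqrt{G_\lda}=\va
\]
has an invertible triangular Jacobian in $(\lda,r)$ at $(\lda_0,0)$. So for small $\va>0$ it has a unique solution $(\lda(\zeta),r(\zeta))$ near $(\lda_0,0)$, smooth in $\zeta$, with $0<r\le C\va$.

These two equations say that $(\lda,r)$ is a critical point of $I(\lda,r\zeta)-\va^2\lda$. Let $\Psi(\zeta)$ be the critical value. At a critical point of $\Psi$, the radial and the tangential parts of $\nabla_zI$ both vanish. By translation invariance, $\Psi$ is constant on the unit circle of $K_1$. Hence it has a maximum point or a minimum point outside $K_1$. The corresponding solution is periodic and has $w\cdot e_2\not\equiv0$.

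\medskip
\emph{Case 2: \eqref{exc} holds.} Now $\mu=c_*$ and $\sigma>n/4\ge3/4$, so $H^{2\sigma}(\R)\subset C^1$. Let
\[
\X_0=\cosh(\gamma t)H^{2\sigma}(\R;\R^2),\qquad\Y_0=\cosh(\gamma t)L^2(\R;\R^2),\qquad L=P-D^2F(\bc).
\]
For a constant $V\ge0$, the multipliers $\Theta(\pm\gamma+i\xi)-V$ do not vanish, by Proposition \ref{symbol}. So Lemma \ref{lin}(i) and (ii) hold for such $V$ with $H^3$ replaced by $L^2$ or $H^1$. Thus $L:\X_0\to\Y_0$ is onto, with kernel
\[
N=\mathrm{span}\{e_1\cos\omega t,\ e_1\sin\omega t,\ e_2,\ te_2\},
\]
and $z\mapsto(Lz,z(0),z'(0))$ is an isomorphism from $\X_0$ to $\Y_0\times\R^4$.

Fix a small $\va>0$. Choose a smooth $\tilde F$ that equals $F$ near $\bc$ and satisfies $|D^2\tilde F-D^2F(\bc)|\le\va$ on $\R^2$. By the contraction principle, $Pw=\nabla\tilde F(w)$ has a unique solution in $\X_0$ with given $(w(0),w'(0))$, and it depends continuously on these data. Since $Lw\in\cosh(\gamma t)H^1$, we have $w\in\cosh(\gamma t)H^{1+2\sigma}\subset C^2$. By \eqref{dB}, $\mathcal E:=\sum_i\cB_t(w_i,w_i)+\tilde F(w(t))$ is constant. Put $\Phi(w)=F(w)-\frac12c_*|w|^2$. We claim that there are $r_0,c>0$, with $\tilde F=F$ within distance $r_0$ of $\bc$, such that every such solution satisfies
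\be\label{lyap}
\mathcal E-\Phi(\bc)\ge c\,|w(t)-\bc|^4\qquad\mbox{whenever }|w(t)-\bc|\le r_0 .
\ee

By translation we may take $t=0$. For small $y$, let $\bc(y)=\bc+x(y)e_1+ye_2$, with $x(y)=O(y^2)$, be the curve on which $e_1\cdot\nabla\Phi=0$. By \eqref{g} and \eqref{exc}, $\nabla\Phi(\bc(y))=(c_0+o(1))y^3e_2$ with $c_0>0$. Hence $\Phi(\bc(y))-\Phi(\bc)\ge cy^4$.

Take $y=w(0)\cdot e_2$ and $z=w-\bc(y)$. Then $z(0)\cdot e_2=0$ and $\|Lz\|_{\Y_0}\le\va\|z\|_{\X_0}+C|y|^3$. So $z$ is within $C(\va\|z\|_{\X_0}+|y|^3)$ of the space $N'=\{z_0\in N:z_0(0)\cdot e_2=0\}$. The bounded form
\[
\tilde Q(z)=\sum_i\cB_0(z_i,z_i)+\tfrac12z(0)\cdot D^2F(\bc)z(0)
\]
is positive definite on $N'$, by Lemma \ref{nondeg}(ii) and $\tilde Q(te_2)>0$. Since $\nabla\Phi(\bc(y))\cdot z(0)=0$, we obtain for small $\va$
\[
\mathcal E=\Phi(\bc(y))+\tilde Q(z)+O(\va|z(0)|^2)\ge\Phi(\bc)+cy^4+c\|z\|_{\X_0}^2-Cy^6 .
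\]
This proves \eqref{lyap}.

Now take $w(0)=\bc$ and $w'(0)=\delta e_2$. As $\delta\to0$, $\mathcal E\to\Phi(\bc)$. By \eqref{lyap} and continuity in $t$, $\sup_\R|w-\bc|\to0$. So for small $\delta\ne0$, $w$ solves the original equation and $w\cdot e_2\not\equiv0$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}
In this section $(u_1,u_2)=(u,v)$ solves \eqref{sys} in $B_1\setminus\{0\}$. We first bound the sum from below, then compare the components, and finally find the profile.

\subsection{Removable Singularities}
By Proposition \ref{upper}, \eqref{two} follows once we show that
\be\label{liminf}
\liminf_{x\to0}|x|^a(u+v)=0
\ee
implies removability. Assume \eqref{liminf}.

We have $u_i=O(|x|^{-a})$ with $a<n-2\sigma$, and $\pa_iF(u,v)=O(|x|^{-b})$ with $b<n$. Cutting off near $0$ therefore shows that \eqref{sys} holds in $B_1$ in the sense of distributions. So in $B_{1/2}$, $u_i$ is the Green potential of $\pa_iF(u,v)$ plus a smooth nonnegative function. The Green function of the ball is positive, and it differs from the fundamental solution $c_0|x-y|^{-2a}$ by a function that is smooth in the interior. Hence, for small $r$,
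\be\label{rep}
u_i(x)=c_0\int_{B_r}\frac{\pa_iF(u,v)(y)}{|x-y|^{2a}}\,dy+h_i(x),\qquad h_i\in C^\infty(B_r),\quad h_i(0)>0 .
\ee
Indeed, the contribution of $B_r$ to $h_i(0)$ tends to $0$ with $r$, while that of $B_{1/2}\setminus B_r$ is positive and increases. Representations of this kind were used by Jin--Xiong \cite{JX}.

Let $w=|x|^a(u,v)$ and $t_0=-\log r$. Put $f_i=\pa_iF(w)$ for $t>t_0$, and $f_i=0$ for $t\le t_0$. Then $f_i$ is bounded, and \eqref{rep} reads
\be\label{repc}
w_i(t,\theta)=\int_\cC\cK(t-s,\theta\cdot\theta')f_i(s,\theta')\,ds\,d\theta'+e^{-at}h_i(e^{-t}\theta),\qquad\cK(\tau,c)=\frac{c_0}{(2\cosh\tau-2c)^{a}} .
\ee
The kernel $\cK$ is integrable on $\cC$, and $\cK=c_0e^{-a|\tau|}(1+o(1))$ as $|\tau|\to\infty$. Let $m(t)$ be the mean of $w_1+w_2$ over $\{t\}\times\Sn$. Since $0\le(-\Delta)^\sigma(u+v)\le C|x|^{-2\sigma}(u+v)$, the Harnack inequality gives, for large $t$,
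\be\label{har}
C_0^{-1}m(t)\le(w_1+w_2)(s,\theta)\le C_0m(t)\qquad\mbox{if }|s-t|\le1 .
\ee
Define the interaction across the slice $\{t\}\times\Sn$ by
\[
\mathcal I(t):=\sum_i\iint_{s<t<s'}\iint_{\Sn\times\Sn}(-\pa_\tau\cK)(s'-s,\theta\cdot\theta')\,f_i(s,\theta)f_i(s',\theta') .
\]
The kernel here is positive. It has finite total mass, because $\int_0^\infty\tau(-\pa_\tau\cK)\,d\tau=\int_0^\infty\cK\,d\tau$. We need two lemmas.

\begin{lem}\label{poh}
$\mathcal I(t)\le Cm(t)^{p+1}$ for all large $t$.
\end{lem}

\begin{lem}\label{neck}
If $t_j\to\infty$ and $m(t_j)\to0$, then every limit point of $m(t_j+1)/m(t_j)$ is $e^a$ or $e^{-a}$.
\end{lem}

Assume these for the moment. Fix $0<\eta<\min\{a,2\sigma/p\}$, and put $\varrho(t)=m(t+1)/m(t)$. By Lemma \ref{neck}, there is $\va_0>0$ such that $\varrho(t)\notin[e^{\eta-a},1]$ whenever $t$ is large and $m(t)\le\va_0$. By \eqref{liminf} and \eqref{har}, there are arbitrarily large $t$ with
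\[
m(t)\le\va_0/C_0\qquad\mbox{and}\qquad\varrho(t)<1 .
\]
For such $t$ we have $m\le\va_0$ on $[t,t+1]$, so by continuity $\varrho<e^{\eta-a}$ there. Then $t+1$ has the same two properties. By induction, $m(t)\le Ce^{(\eta-a)t}$, that is, $u+v\le C|x|^{-\eta}$. Since $\eta p<2\sigma$, \eqref{rep} shows that $u$ and $v$ extend continuously to $0$. This proves \eqref{two}.

\begin{proof}[Proof of Lemma \ref{poh}]
Put $D(t)=\int_{\Sn}F(w(t,\theta))\,d\theta-\mathcal I(t)$, and write $\cK f_i$ for the integral in \eqref{repc}. Since $\pa_\tau\cK$ is odd in $\tau$, we have $\mathcal I'(t)=\sum_i\int_{\Sn}f_i\,\pa_t(\cK f_i)\,d\theta$ for $t>t_0$. To justify this, use first the smooth kernels $\cK_\va=c_0(2\cosh\tau-2c+\va)^{-a}$. As $\va\downarrow0$, $-\pa_\tau\cK_\va$ increases to $-\pa_\tau\cK$ for $\tau>0$. Also $\pa_t(\cK_\va f_i)\to\pa_t(\cK f_i)$ locally uniformly in $\{t>t_0\}$, since $f_i$ is $C^1$ there. By \eqref{repc} and $h_i(0)>0$,
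\[
D'(t)=\sum_i\int_{\Sn}f_i\,\pa_t\big(e^{-at}h_i(e^{-t}\theta)\big)d\theta<0\qquad\mbox{for large }t .
\]
By \eqref{liminf} and \eqref{har}, $w(\cdot+T_j)\to0$ locally uniformly for some $T_j\to\infty$. Dominated convergence gives $D(T_j)\to0$. Hence $D(t)>0$ for all large $t$, and \eqref{har} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neck}]
Put $m_j=m(t_j)$. By \eqref{har}, we can choose $N_j\to\infty$ so slowly that $t_j-N_j\to\infty$ and $f_i=o(m_j)$ uniformly on $\{|s-t_j|\le N_j\}$. Define nonnegative numbers $A_{ij}$, $B_{ij}$ by
\[
m_jA_{ij}=e^{-at_j}\Big(h_i(0)+c_0\int_{s<t_j-N_j}e^{as}f_i\Big),\qquad m_jB_{ij}=c_0e^{at_j}\int_{s>t_j+N_j}e^{-as}f_i .
\]
By \eqref{repc}, locally uniformly on $\cC$,
\[
w_i(t_j+t,\theta)/m_j=(1+o(1))\big(A_{ij}e^{-at}+B_{ij}e^{at}\big)+o(1).
\]
In particular $\sum_i(A_{ij}+B_{ij})\to1$. Along a subsequence, $w(t_j+\cdot)/m_j\to Ae^{-at}+Be^{at}$ with $A,B\in[0,\infty)^2$ not both zero. We must show that $A=0$ or $B=0$.

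For $\tau\ge1$ we have $-\pa_\tau\cK\ge ce^{-a\tau}$. Hence
\[
\mathcal I(t_j)\ge c\sum_i\Big(\int_{s<t_j}e^{-a(t_j-s)}f_i\Big)\Big(\int_{s>t_j+1}e^{-a(s-t_j)}f_i\Big).
\]
The first factor is at least $c\,m_jA_{ij}$, since $h_i(0)\le C\int_{t_0<s<t_0+1}e^{as}f_i$. Divide by $m_j^{p+1}$, and recall that $\pa_iF$ is homogeneous of degree $p$. Lemma \ref{poh} and Fatou's lemma give
\be\label{fatou}
\sum_iA_i\int_1^\infty e^{-as}\,\pa_iF\big(Ae^{-as}+Be^{as}\big)ds<\infty .
\ee
Suppose $A_i>0$ and $B_{i'}>0$. If $i'=i$, the $i$-th integrand is at least $\alpha_iB_i^pe^{(p-1)as}$. If $i'\ne i$, the coupling term shows that it is at least
\[
e^{-as}\beta\,(A_ie^{-as})^{q-1}(B_{i'}e^{as})^q=\beta A_i^{q-1}B_{i'}^q>0 .
\]
Both cases contradict \eqref{fatou}.
\end{proof}

\subsection{Bounds for Each Component}\label{each}
Let $n>4\sigma$, or $n=4\sigma$ and $\beta>\alpha_1$. Then $g>0$ near $0$ and $g<0$ near $\infty$. Take $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Put
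\[
\tilde u_i=\eta u_i+(1-\eta)\va|x|^{-a},
\]
and from now on let $w_i=|x|^a\tilde u_i$. These functions are positive and bounded on all of $\cC$. In $B_{1/4}\setminus\{0\}$ we have $(-\Delta)^\sigma\tilde u_i=\pa_iF(u,v)+r_i$. Here $r_i=0$ if $\sigma=1$, and otherwise
\[
r_i(x)=C_{n,\sigma}\int\frac{(1-\eta(y))(u_i(y)-\va|y|^{-a})}{|x-y|^{n+2\sigma}}\,dy ,
\]
which lies between two positive constants once $\va>0$ is fixed small enough.

Choose $S$ so large that $g<0$ on $(S,\infty)$, $r_2\le Sr_1$ in $B_{1/4}$, and $\tilde u_2\le S\tilde u_1$ outside $B_{1/4}$. By \eqref{g}, $w_1\cP w_2-w_2\cP w_1\le0$ on $\{w_2>Sw_1\}$. Both alternatives of Lemma \ref{angle} then give $w_2\le Sw_1$. In the same way $w_1\le S'w_2$ for some $S'$. Together with \eqref{two}, this completes the proof of Theorem \ref{T2}. \qed

\subsection{Convergence to a Fowler Solution}
We now prove Theorem \ref{T3}. By Lemma \ref{alg}(ii), $(k,l)$ is unique and $l/k=s_0$. Let $w$ be as in Section \ref{each}. Its components lie between positive constants, and by \eqref{reg} all their derivatives are bounded.

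Call a function on $\cC$ \emph{negligible} if it is bounded together with each of its derivatives and is $O(e^{-\delta t})$ for some $\delta>0$. By interpolation, each derivative is then $O(e^{-\delta t/2})$. Thus $\cP w-\nabla F(w)$ is negligible. The value of $\delta$ may decrease from line to line.

\emph{Step 1: $z:=w_2-s_0w_1$ is negligible.} By \eqref{g} and Lemma \ref{alg}(ii),
\[
\cP z=\Big(\frac{\cP w_1}{w_1}-\kappa\Big)z+e,\qquad\kappa=-w_1^{p-2}w_2\,\frac{g(w_2/w_1)}{w_2/w_1-s_0}\ge\kappa_0>0,
\]
with $e$ negligible. For $\tau\in\R$ and small $\delta$, put $\zeta(t)=\cosh\delta(t-\tau)$. The formula for $\cP$ gives $|\cP(w_1\zeta)-\zeta\cP w_1|\le C\delta\zeta$, with $C$ independent of $\delta$ and $\tau$.

The function $|z|/(w_1\zeta)$ attains its maximum $\mu$ at some $X=(t,\theta)$. Changing the signs of $z$ and $e$ if necessary, assume $z(X)\ge0$. Then $\mu w_1\zeta-z$ is nonnegative and vanishes at $X$. So at $X$,
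\[
0\ge\cP(\mu w_1\zeta-z)\ge\mu\zeta\,(\kappa_0w_1-C\delta)-|e| .
\]
For small $\delta$ this gives $\mu\le Ce^{-\delta t}/\zeta(t)\le Ce^{-\delta\tau}$. Hence $|z(\tau,\cdot)|\le Ce^{-\delta\tau}$.

Consequently $\cP W-W^p$ is negligible for $W:=w_1/k$. By Proposition \ref{scalar} and Theorem \ref{TF}, every limit of $W(\cdot+t_j)$ with $t_j\to\infty$ is a periodic element of $\cS$.

\emph{Step 2: the oscillation $d(t):=\max_{\theta,\theta'}|W(t,\theta)-W(t,\theta')|$ decays exponentially.} Let $\cP W-W^p=O(e^{-\delta t})$ and $0<\va<\min\{\delta,1\}$. Suppose $d(\tau_j)e^{\va\tau_j}\to\infty$, and let $t_j$ maximize $d(t)e^{-\va|t-\tau_j|}$. Then
\[
d(t_j)e^{\va t_j}\to\infty,\qquad t_j\to\infty,\qquad d(t)\le d(t_j)e^{\va|t-t_j|}\quad\mbox{for all }t .
\]
Let $R_j$ be the reflection exchanging two points that realize $d(t_j)$, and put
\[
z_j=(W-W\circ R_j)(\cdot+t_j)/d(t_j).
\]
Along a subsequence, $W(\cdot+t_j)\to\psi\in\cS$ and $R_j$ converges to a reflection, which we may take to be $\theta_1\mapsto-\theta_1$. By \eqref{reg}, we may also assume $z_j\to z\not\equiv0$ locally uniformly. Then $z$ is odd in $\theta_1$, $|z|\le e^{\va|t|}$, and $\cP z=p\psi^{p-1}z$. This contradicts Proposition \ref{odd}.

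\emph{Step 3: the energy and the phase converge.} Let $\phi(t)$ be the spherical mean of $W$. By Step 2, $W-\phi$ and $P\phi-\phi^p$ are negligible. All limits of translates of $\phi$ at $+\infty$ satisfy $|\psi'|<a\psi$, by Proposition \ref{odd}. So $|\phi'|\le a\phi$ on some interval $[T,\infty)$.

We change $\phi$ on $(-\infty,T+1)$ by replacing $(\log\phi)'$ with $\chi(t-T)(\log\phi)'$. Then $\phi\in\cA_M$ for some $M$. Also $P\phi-\phi^p$ is still negligible, because $J$ decays exponentially. By \eqref{dE}, $E_t(\phi)=h+O(e^{-\delta t})$ for some $h$. By Theorem \ref{TF}, $h\in[E_c,0)$, and every limit of $\phi_j:=\phi(\cdot+j)$ is a translate of $\psi_h$. With $\delta<\gamma$, we have
\[
\|P\phi_j-\phi_j^p\|_\Y+|E_0(\phi_j)-h|\le Ce^{-\delta j}.
\]
Every subsequence of $\phi_j$ has a further subsequence to which Lemma \ref{stab} applies. Hence there are $\tau_j$ with
\[
\|\phi_j-\psi_h(\cdot+\tau_j)\|_\X\le Ce^{-\delta j/2}\qquad\mbox{for all }j\ge1 .
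\]
If $\psi_h$ is constant, we are done. Otherwise let $T_h$ be its least period. Translation by $1$ is bounded on $\X$, so
\[
\|\psi_h(\cdot+\tau_j+1)-\psi_h(\cdot+\tau_{j+1})\|_\X\le Ce^{-\delta j/2}.
\]
The map $\tau\mapsto\psi_h(\cdot+\tau)$ is a $C^1$ embedding of $\R/T_h\mathbb Z$ into $\X$. So $\tau_j-j$ converges modulo $T_h$ to some $\tau_\infty$, with error $O(e^{-\delta j/2})$. Therefore $\phi(t)=\psi_h(t+\tau_\infty)+O(e^{-\delta t/2})$. Since $\psi_h$ has a positive lower bound, Steps 1 and 2 give Theorem \ref{T3}. \qed

\section{Appendix}\label{S6}
\begin{prop}\label{symbol}
For $\xi\in\R$, $|\Theta(\gamma+i\xi)|$ is comparable to $(1+|\xi|)^{2\sigma}$, and
\[
-\mathrm{Re}\big[(\sigma-i\xi)\Theta(\gamma+i\xi)\big]\ge\sigma\,|\Theta(\gamma+i\xi)| .
\]
\end{prop}
\begin{proof}
The function $\Theta$ has no zeros or poles on $\mathrm{Re}\,z=\gamma=a+\sigma$, so the first claim follows from Stirling's formula. For the second, we may assume $y:=\xi/2\ge0$. By $\Gamma(z+1)=z\Gamma(z)$,
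\[
-(\sigma-i\xi)\Theta(\gamma+i\xi)=2^{2\sigma-1}(\sigma^2+\xi^2)\,\frac{\Gamma(\frac{n+\sigma}2+iy)}{\Gamma(\frac{n-\sigma}2+iy)}\cdot\frac{\Gamma(\frac\sigma2-iy)}{\Gamma(1-\frac\sigma2-iy)} .
\]
For $x>0$, the function
\[
D(x):=\pa_x\arg\Gamma(x+iy)=\sum_{j\ge0}\frac y{(x+j)^2+y^2}
\]
is nonnegative and nonincreasing. Since $n\ge2$, the argument $\varphi$ of the product above satisfies
\[
0\le\varphi=\int_{\frac{n-\sigma}2}^{\frac{n+\sigma}2}D+\int_{\frac\sigma2}^{1-\frac\sigma2}D\le\int_{\frac\sigma2}^{1+\frac\sigma2}D=\int_{\frac\sigma2}^\infty\frac{y\,dx}{x^2+y^2}=\arctan\frac\xi\sigma .
\]
Hence $\cos\varphi\ge\sigma/|\sigma-i\xi|$, which is the claim.
\end{proof}

\begin{prop}\label{comm}
For $w\in\X$, $\ \|\cosh(\gamma t)\,[P,\chi]w\|_{H^3}\le C\|w/\cosh(\gamma't)\|_{H^{3+\sigma}}$.
\end{prop}
\begin{proof}
If $\sigma=1$, then $[P,\chi]w=-2\chi'w'-\chi''w$ and the claim is clear. Let $\sigma<1$, and write $\Delta_\tau f(t)=f(t)-f(t-\tau)$. Then
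\[
[P,\chi]w=w\ \mathrm{P.V.}\!\int_{|\tau|<1}\!J\,\Delta_\tau\chi\,d\tau-\int_{|\tau|<1}\!J\,\Delta_\tau\chi\,\Delta_\tau w\,d\tau+\int_{|\tau|>1}\!J\,\Delta_\tau\chi\;w(\cdot-\tau)\,d\tau .
\]
The first term is $w$ times a function in $C_c^\infty$. The second is supported in $[-1,2]$. For it we use $\|\Delta_\tau\chi\|_{C^3}\le C|\tau|$, the local bound $\|\Delta_\tau w\|_{H^3}\le C|\tau|^\sigma\|w\|_{H^{3+\sigma}}$, and $\int_{|\tau|<1}|\tau|^{1+\sigma}J<\infty$. In the third term, $|t|+|t-\tau|\le|\tau|+2$ on the support of $\Delta_\tau\chi$. So the two weights together cost at most $Ce^{\gamma'|\tau|}$, which is integrable against $J$ on $|\tau|>1$. Minkowski's inequality finishes the proof.
\end{proof}

The last proposition uses the Jacobi fields generated by Euclidean translations, as in \cite{KMPS}. For $\sigma=1/2$ compare \cite{JLiaoX}.

\begin{prop}\label{odd}
Let $\psi\in\cS$ be periodic and $V=p\psi^{p-1}$. Then $|\psi'|<a\psi$. If $z$ is odd in $\theta_1$, $\cP z=Vz$ on $\cC$, and $|z|\le Ce^{\va|t|}$ with $0\le\va<1$, then $z\equiv0$.
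\end{prop}
\begin{proof}
Let $y$ be a solution of $\cP y=Vy$ that is odd in $\theta_1$, with $|y|\le Ce^{|t|}$ and $\theta_1y\ge0$. Since $b>1$, \eqref{reg} shows that $y$ is smooth, with derivatives of the same growth. We claim that $y\equiv0$ if the smooth nonnegative function $y/\theta_1$ vanishes at some $X=(t,\theta)$.

For $\sigma=1$, this is the strong maximum principle together with Hopf's lemma. Let $\sigma<1$, and let $Y^*$ be the reflection of $Y$. By symmetry we may assume $\theta_1\ge0$. If $\theta_1>0$, then
\[
0=\cP y(X)=-\int_{\theta_1'>0}\big(\cJ(X,Y)-\cJ(X,Y^*)\big)y(Y)\,dY ,
\]
and the kernel is positive. If $\theta_1=0$, then $y$ vanishes to third order at $X$. Let $\pa$ be the rotation field that points in the $\theta_1$ direction at $X$. It commutes with $\cP$, and an integration by parts gives
\[
0=\pa(Vy)(X)=\cP(\pa y)(X)=-2b\,C_{n,\sigma}\int_\cC\frac{\theta_1'\,y(Y)\,dY}{(2\cosh(t-s)-2\theta\cdot\theta')^{b+1}} .
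\]
In both cases $y\equiv0$, as claimed.

Differentiating \eqref{sc} in $x_1$ and using the Kelvin transform, we see that $Z_\pm=e^{\pm t}(a\psi\pm\psi')\theta_1$ solve $\cP Z=VZ$. They are not identically zero, because $\psi$ is periodic. The claim gives $|\psi'|<a\psi$.

By periodicity, $Z=Z_++Z_-$ satisfies $Z/\theta_1\ge ce^{|t|}$. By \eqref{reg}, $|z/\theta_1|\le Ce^{\va|t|}$. So $z/Z$ is continuous and tends to $0$ at both ends. If $z\not\equiv0$, then after a change of sign $z/Z$ has a positive maximum $\mu$. The claim, applied to $\mu Z-z$, gives $z=\mu Z$. This contradicts the growth of $z$.
\end{proof}

\end{document}
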